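\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[textwidth=158mm,textheight=243mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cont}{cont}
\newcommand{\Harm}{\mathcal H}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Jet}{\mathcal J}
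\newcommand{\Schur}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Diagonal harmonics in high degree]{Multivariate diagonal harmonics in high degree: characters, Vandermonde generation and jet differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 13A50; Secondary 05E10, 20C30}
\keywords{diagonal harmonics, diagonal coinvariants, Vandermonde operators, major index, Drury--Arveson space, jet differentials}

\begin{document}

\begin{abstract}
We determine the highest homogeneous components of the diagonal
coinvariant ring of $S_n$ in every number $k$ of alphabets. For
$n\ge9d+2$, all harmonics of degree $\binom n2-d$ are obtained from the
Vandermonde determinant by derivatives and polarizations. Their
$\GL_k\times S_n$ multiplicities count pairs of standard tableaux whose
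major indices sum to $d$. This gives a closed trace formula in every
multidegree of that total degree. It also identifies the alternating
part with a space of Demailly--Semple jet differentials.

The proof combines two results that hold for all $n$. Division by the
last power sum gives explicit bases for the $n-1$ highest degrees in one
alphabet. A sum-of-squares identity in the Drury--Arveson norm bounds the
shape of every $\GL_k$ constituent, in every degree, by its distance from
the top degree.
\end{abstract}
\maketitle

\section{Introduction}

Two questions guide the study of diagonal harmonics in several alphabets.
The first asks for their character
\cite[Problem~1.10]{CEF}. The second asks how much of the space is
generated by the Vandermonde determinant \cite{Bergeron}. Haiman answered
both in two alphabets \cite{Haiman}. For an arbitrary number of alphabets,
Ercan answered both in degrees up to about $n/2$ \cite{Ercan}. The ring,
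however, extends to degree $\binom n2$.

We answer both questions in a range of degrees of linear width that ends
at $\binom n2$. The answer covers all row and label partitions, and the
range does not depend on the number of alphabets.

\subsection{Characters and generation near the top degree}

We work over $\C$ and use the notation of \cite{Ercan}. Let $n\ge2$,
$k\ge1$, $V=\C^k$ and $N=\binom n2$. Put
\[
 P_{n,k}=\C[x_i^{(a)}:i\in[n],\ a\in[k]],\qquad
 I_{n,k}=\langle(P_{n,k}^{S_n})_+\rangle,\qquad
 R_{n,k}=P_{n,k}/I_{n,k}.
\]
The group $\GL_k$ acts on the rows $a$, and $S_n$ permutes the labels $i$.
The multiplicities $c_{\lambda,\mu}^{(n)}$ in
\[
 R_{n,k}\cong\bigoplus_{\mu\vdash n}\ \bigoplus_{\ell(\lambda)\le k}
       c_{\lambda,\mu}^{(n)}\,\Schur_\lambda V\otimes S^\mu
\]
do not depend on $k$. Let $\Harm_{n,k}\cong R_{n,k}$ be the space of
diagonal harmonics. Bergeron's module $\Pol_{n,k}\subseteq\Harm_{n,k}$ is
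the smallest space that contains the Vandermonde determinant
$\Delta_n(x^{(1)})$ and is closed under partial derivatives and the
operators
\[
 E_{a,b}^{(s)}=\sum_{i=1}^n x_i^{(a)}\partial_{x_i^{(b)}}^s,\qquad s\ge1.
\]
We write $[D]$ for the part of total degree $D$ and call $d=N-D$ its
\emph{codegree}. For a permutation $\sigma$, let $X_j(\sigma)$ be its
number of $j$-cycles.

\begin{maintheorem}[The high-degree stable range]\label{thm:main}
Let $d\ge0$, $n\ge9d+2$ and $D=N-d$. In every number of alphabets,
\[
 \Pol_{n,k}[D]=\Harm_{n,k}[D].
\]
For all $\lambda\vdash D$ and $\mu\vdash n$,
\begin{equation}\label{eq:tableaux}
 c_{\lambda,\mu}^{(n)}
 =\#\{(T,U)\in\SYT(\lambda)\times\SYT(\mu'):\maj(T)+\maj(U)=d\}.
\end{equation}
Equivalently, for every multidegree $\mathbf b\in\N^k$ of total size $D$,
\begin{equation}\label{eq:trace}
 \tr\bigl(\sigma\mid(R_{n,k})_{\mathbf b}\bigr)
 =\sgn(\sigma)\,[q^d]\ \qbinom{D}{b_1,\ldots,b_k}
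       \prod_{j=1}^n(1-q^j)^{1-X_j(\sigma)}.
\end{equation}
\end{maintheorem}

The bracket in \eqref{eq:trace} is the Gaussian multinomial coefficient.
By \eqref{eq:tableaux}, the Schur--Weyl dual of this component is the
degree-$d$ part of the product $R_{D,1}\otimes R_{n,1}$ of two ordinary
coinvariant rings, twisted by the sign of $S_n$. A Wronskian map
identifies its alternating part with the invariant jet differentials of
weight $N$ and degree $D$ (Theorem~\ref{thm:jets}).

\subsection{Explicit bases for long first rows}

Write $x_i=x_i^{(1)}$ and $Y_{a,s}=E_{a,1}^{(s)}$ for $2\le a\le k$. These
operators commute with one another and with the derivatives
$\partial_{x_i}$.

\begin{maintheorem}[Free generation in the highest layers]\label{thm:basis}
For $0\le e\le n-2$, the polynomials
\[
 \partial_x^\gamma\prod_{a\ge2,\ s\ge1}Y_{a,s}^{m_{a,s}}\,\Delta_n,
 \qquad 0\le\gamma_i<i,\qquad |\gamma|+\sum_{a,s}s\,m_{a,s}=e,
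\]
form a basis of the harmonics of degree $N-e$ in the first alphabet.
If $\lambda_1\ge N-n+2$, then the whole row-$\lambda$ isotype of
$\Harm_{n,k}$ lies in $\Pol_{n,k}$, and \eqref{eq:tableaux} holds with
$d=N-|\lambda|$.
\end{maintheorem}

The bound on $e$ is within one of the best possible, since the displayed
polynomials are linearly dependent at $e=n$ when $k\ge2$
(Remark~\ref{rem:relation}).

\subsection{A row inequality in every degree}

To deduce Theorem~\ref{thm:main} we must exclude constituents of high
degree with a short first row. The following inequality does so. It holds
without any restriction on the degree.

\begin{maintheorem}[Row shape and codegree]\label{thm:inequality}
If $c_{\lambda,\mu}^{(n)}\ne0$, then
\[
 \sum_{r<r'}(\lambda_r+1)\lambda_{r'}
       \le4(n-1)^2\bigl(N-|\lambda|\bigr).
\]
\end{maintheorem}

The factor $4(n-1)^2$ has the right order. For $2d\le n-2$, the partition
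$(N-2d,d)$ occurs by Theorem~\ref{thm:basis}, and its left side is
$d(N-2d+1)$.

\subsection{Earlier work and scope}

For $k=2$ and the alternating label, Theorem~\ref{thm:main} is due to Lee
and Li \cite[Theorem~A]{LeeLi}, who extended a result of N.~Bergeron and
Chen \cite{BergeronChen}. Lee and Li obtain the exact range $d\le n-3$ in
that case. Their upper bound uses Haiman's character theorem. The
normality and polygraph freeness behind that theorem fail in every
dimension greater than two \cite{Ercan2}, and our proofs use neither.
For row hooks, generation and multiplicities are known in all degrees
\cite{RW,Ercan}. Ercan also showed that the commuting operators above
span $\Pol_{n,k}$ \cite[Theorem~5.2]{Ercan}. The new assertions are that
they produce every harmonic in the stated ranges, and that they do so
freely.

We do not determine the character in the middle degrees, and we do not
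decide whether $\Pol_{n,k}=\Harm_{n,k}$ there. We also do not find the
optimal range in Theorem~\ref{thm:main}. By \cite{LeeLi}, formula
\eqref{eq:tableaux} fails at $d=n-2$ for $n\ge4$. The range must therefore
be linear in $n$, but the constant $9$ may well be improvable.

\subsection{Reading routes}

Section~\ref{sec:symbols} rewrites harmonics as polynomials over the
ordinary coinvariant ring. Section~\ref{sec:division} uses this model to
prove Theorem~\ref{thm:basis}. Section~\ref{sec:squares} proves
Theorem~\ref{thm:inequality} and can be read on its own. The two results
are combined in Section~\ref{sec:characters}, and
Section~\ref{sec:jets} treats jet differentials.

\section{Harmonic symbols}\label{sec:symbols}

The ideal $I_{n,k}$ is generated by the polarized power sums
$p_\alpha=\sum_i\prod_a(x_i^{(a)})^{\alpha_a}$ with $\alpha\ne0$. The space
$\Harm_{n,k}$ is the common kernel of the operators $p_\alpha(\partial)$.

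Let $C=R_{n,1}$ be the ordinary coinvariant ring in $x_1,\ldots,x_n$. Write
$y_i^{(a)}=x_i^{(a)}$ for $a\ge2$, and let $C[y]$ be the polynomial ring
over $C$ in these variables. For $r\ge0$ and $0\ne\beta\in\N^{k-1}$, put
\[
 \delta_{r,\beta}=\sum_{i=1}^nx_i^r\,\partial_{y_i}^\beta .
\]
When $\beta$ is the unit vector of the row $a$, we write $\delta_{r,a}$.

\begin{lemma}[The symbol of a harmonic]\label{lem:symbol}
The map
\[
 G=\sum_\kappa g_\kappa(x)\,y^\kappa
   \longmapsto\sum_\kappa y^\kappa\,g_\kappa(\partial_x)\Delta_n
\]
identifies the common kernel of the $\delta_{r,\beta}$ on $C[y]$ with
$\Harm_{n,k}$. It sends $x$-degree $e$ to $x$-degree $N-e$, commutes with
$\GL_{k-1}$, and twists the action of $S_n$ by the sign. Multiplication by
$x_i$ corresponds to $\partial_{x_i}$, and multiplication by
$\sum_ix_i^sy_i^{(a)}$ corresponds to $Y_{a,s}$.
\end{lemma}

\begin{proof}
It is classical that $g\mapsto g(\partial_x)\Delta_n$ is an isomorphism
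from $C$ onto $\Harm_{n,1}$. Hence the displayed map identifies $C[y]$ with
the polynomials killed by the power sums in $\partial_x$. Each remaining
operator $p_{(r,\beta)}(\partial)$ corresponds to $\delta_{r,\beta}$. The
other assertions follow from the formula for the map.
\end{proof}

We call $G$ the \emph{symbol} of the harmonic. From now on $Y_{a,s}$ also
denotes the linear form $\sum_ix_i^sy_i^{(a)}$, for every $s\ge0$.

We need one fact about $C$. For $1\le t\le n-1$, let $J_t\subset C$ be the
ideal generated by the determinants $\det(x_j^u)_{j\in S,\,1\le u\le t}$,
where $S$ runs over the $t$-element subsets of $[n]$. These generators
have degree $\binom{t+1}2$.

\begin{lemma}[Complementary annihilators; Ercan]\label{lem:annihilator}
For $1\le t\le n-1$, one has $\Ann_C(J_t)=J_{n-t}$. In particular, a
nonzero homogeneous element that annihilates $J_t$ has degree at least
$\binom{n-t+1}2$.
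\end{lemma}

This is part of \cite[Proposition~B.1]{Ercan}.

\section{Division by the last power sum}\label{sec:division}

Over $C$ the Vandermonde matrix is singular, so the forms $Y_{a,s}$ are not
coordinates. They become coordinates when we drop the relation $p_n=0$ and
invert $p_n$. The harmonic equations then say that the first derivatives
of a symbol in these coordinates have no pole. We show that the second
derivatives have no pole either, which allows an induction. Lifting an
equation to a hypersurface and dividing by its defining element is the
device behind Eisenbud's operators \cite{Eisenbud}.

\subsection{Coordinates on the Coxeter eigenlines}

Let $p_j=\sum_ix_i^j$, and put
\[
 \widetilde C=\C[x_1,\ldots,x_n]/(p_1,\ldots,p_{n-1}),\qquad \pi=p_n/n.
\]
The power sums $p_1,\ldots,p_n$ form a regular sequence. Thus $\pi$ is a
nonzerodivisor, $C=\widetilde C/(\pi)$, and the two rings agree in degrees
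less than $n$. Newton's identities give $\prod_i(u-x_i)=u^n-\pi$ in
$\widetilde C[u]$. Consequently
\begin{equation}\label{eq:eigenline}
 x_i^n=\pi,\qquad \prod_{j\ne i}(x_i-x_j)=nx_i^{n-1},\qquad
 p_j=0\quad(0<j<2n,\ j\ne n).
\end{equation}

By \eqref{eq:eigenline}, the Vandermonde determinant is a unit in
$\widetilde C[\pi^{-1}]$. The forms $Y_{a,s}$ with $0\le s\le n-1$ are
therefore polynomial coordinates on $\widetilde C[\pi^{-1}][y]$. Let
$\partial_{a,s}$ be the corresponding partial derivatives. Since
$\delta_{r,a}Y_{a,s}=p_{r+s}$, the chain rule and \eqref{eq:eigenline} give
\begin{gather}
 \delta_{0,a}=n\,\partial_{a,0},\qquad
 \delta_{r,a}=n\pi\,\partial_{a,n-r}\quad(1\le r\le n-1),
       \label{eq:delta-coordinates}\\
 \frac{\partial}{\partial y_j^{(a)}}=\sum_{s=0}^{n-1}x_j^s\,\partial_{a,s}.
       \label{eq:chain-rule}
\end{gather}

\subsection{The first-order equations}

\begin{proposition}[Regularity of all derivatives]\label{prop:first-order}
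Let $G\in C[y]$ be homogeneous of degree $e\le n-2$ in $x$. If
$\delta_{r,a}G=0$ for all $r\ge0$ and $a\ge2$, then $G$ is a polynomial
over $C$ in the forms $Y_{a,s}$ with $s\ge1$. This expression is unique.
\end{proposition}

\begin{proof}
We may assume that $G$ is homogeneous of degree $m$ in $y$. We argue by
induction on $m$, for all $e\le n-2$ at once. The case $m=0$ is immediate,
so let $m>0$.

Since $e<n$, we can regard $G$ as an element of $\widetilde C[y]$. The
hypothesis says that every $\delta_{r,a}G$ is divisible by $\pi$. For $r=0$
this element has degree $e<n$ and so is zero. Equation
\eqref{eq:delta-coordinates} now gives
\[
 \partial_{a,0}G=0,\qquad
 G_{a,s}:=\partial_{a,s}G\in\widetilde C[y]\quad(1\le s\le n-1).
\]
The element $G_{a,s}$ has degree $e-s$ in $x$ and $m-1$ in $y$. We show
that it satisfies the same hypothesis as $G$.

For $1\le s,t\le n-1$, put
\[
 Z_{a,s;b,t}=\pi\,\partial_{a,s}\partial_{b,t}G
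            =\frac1n\,\delta_{b}^{\,n-t}G_{a,s},
 \qquad\text{where }\delta_b^{\,r}:=\delta_{r,b}.
\]
The first expression is symmetric in the pairs $(a,s)$ and $(b,t)$. The
second shows that $Z_{a,s;b,t}$ lies in $\widetilde C[y]$ and has degree
$e+n-s-t$ in $x$. We also have $\partial_{b,0}G_{a,s}=0$. Thus
\eqref{eq:chain-rule} gives, for every label $j$,
\begin{equation}\label{eq:vanishing}
 \sum_{u=1}^{n-1}x_j^u\,Z_{a,s;b,u}
   =\pi\,\frac{\partial G_{a,s}}{\partial y_j^{(b)}}\equiv0\pmod\pi.
\end{equation}

Suppose that some $Z_{a,s;b,t}$ is nonzero modulo $\pi$. Choose one with
$s$ as large as possible. Keeping $a,s,b$ fixed, take $t$ as large as
possible. Symmetry gives $t\le s$. Let $z\in C$ be a nonzero coefficient of
$Z_{a,s;b,t}$ as a polynomial in $y$. Modulo $\pi$, only the indices
$u\le t$ occur in \eqref{eq:vanishing}. Apply Cramer's rule to these
equations for any $t$ labels. It shows that $z$ annihilates every generator
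of $J_t$. With $h=n-t$, Lemma~\ref{lem:annihilator} yields
\[
 \binom{h+1}2\le\deg z=e+n-s-t\le2n-2-2t=2h-2.
\]
This says $h^2-3h+4\le0$, which is impossible.

Hence $\delta_{r,b}G_{a,s}\equiv0\pmod\pi$ for $1\le r\le n-1$. The same
holds for $r=0$ because $\partial_{b,0}G_{a,s}=0$, and for $r\ge n$ because
$x_i^n=\pi$. By induction, the image of each $G_{a,s}$ in $C[y]$ is a
polynomial in the forms $Y_{b,t}$ with $t\ge1$. Euler's identity
\[
 mG=\sum_{a}\sum_{s=1}^{n-1}Y_{a,s}\,G_{a,s}
\]
proves existence.

A relation of degree $e<n$ in $x$ among the $Y_{a,s}$ over $C$ is also a
relation over $\widetilde C$. The forms are algebraically independent over
$\widetilde C[\pi^{-1}]$, and $\widetilde C$ embeds in that ring. This
proves uniqueness.
\end{proof}

\subsection{Bases and multiplicities}

For a partition $\lambda$, put $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$
and $f^\lambda(q)=\sum_{T\in\SYT(\lambda)}q^{\maj(T)}$.

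\begin{lemma}[Removing a long first row]\label{lem:tail}
One has
$f^\lambda(q)\equiv s_{\bar\lambda}(q,q^2,q^3,\ldots)\pmod{q^{\lambda_1+1}}$.
Both series are divisible by $q^{|\bar\lambda|}$.
\end{lemma}

\begin{proof}
Put $b=\sum_r(r-1)\lambda_r$, so that $b\ge|\bar\lambda|$. The hook
formulas \cite[Section~7.21]{Stanley} read
\[
 f^\lambda(q)=q^b\,
   \frac{\prod_{j=1}^{|\lambda|}(1-q^j)}{\prod_{u\in\lambda}(1-q^{h(u)})},
 \qquad
 s_{\bar\lambda}(q,q^2,\ldots)
   =\frac{q^b}{\prod_{u\in\bar\lambda}(1-q^{h(u)})}.
\]
The hook lengths in the first row of $\lambda$ are
$1,\ldots,\lambda_1-\lambda_2$ and some larger numbers. The ratio of the two
series is therefore $1+O(q^{\lambda_1-\lambda_2+1})$. Since
$b\ge\lambda_2$, their difference is $O(q^{\lambda_1+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The displayed polynomials belong to $\Pol_{n,k}$ and so are harmonic. The
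monomials $x^\gamma$ with $0\le\gamma_i<i$ form the Artin basis of $C$.
Lemma~\ref{lem:symbol} and Proposition~\ref{prop:first-order} now prove the
basis assertion.

If $\lambda_1\ge N-n+2$, then every highest-weight vector of weight
$\lambda$ lies in one of these layers. The module $\Pol_{n,k}$ is stable
under $\GL_k$, so it contains the whole isotype.

For the multiplicities, recall that the $Y_{a,1}$ are the row operators
that lower the degree in the first alphabet. The quotient of
$\Schur_\lambda V$ by their images is $\Schur_{\bar\lambda}\C^{k-1}$, placed
in $x$-degree $\lambda_1$. Put $e=N-\lambda_1$ and apply the basis assertion
in the layers $e$ and $e-1$. It follows that $c_{\lambda,\mu}^{(n)}$ is the
multiplicity of $\Schur_{\bar\lambda}\C^{k-1}\otimes S^\mu$ in the part of
\[
 \sgn\otimes C\otimes\C[Y_{a,s}:a\ge2,\ s\ge2]
\]
of degree $e$, where $Y_{a,s}$ has degree $s$ and the last factor is a free
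polynomial ring.

Give $Y_{a,s}$ the degree $s-1$ instead. On the isotype in question this
replaces $e$ by $e-|\bar\lambda|=d$. The graded multiplicity of $S^\mu$ in
$\sgn\otimes C$ is $f^{\mu'}(q)$. By the Cauchy identity, that of
$\Schur_{\bar\lambda}\C^{k-1}$ in the last factor is
$s_{\bar\lambda}(q,q^2,\ldots)$. Therefore
\begin{equation}\label{eq:tail-formula}
 c_{\lambda,\mu}^{(n)}
   =[q^d]\,f^{\mu'}(q)\,s_{\bar\lambda}(q,q^2,q^3,\ldots).
\end{equation}
Finally, $d\le n-2\le N-n+2\le\lambda_1$. Lemma~\ref{lem:tail} allows us to
replace the Schur function by $f^\lambda(q)$, which gives
\eqref{eq:tableaux}.
\end{proof}

\begin{remark}[A relation in layer $n$]\label{rem:relation}
In $\widetilde C$, the sum $\sum_{s=1}^{n-1}x_i^sx_j^{n-s}$ equals
$(n-1)\pi$ for $i=j$ and $-\pi$ for $i\ne j$. Hence
\[
 \sum_{s=1}^{n-1}Y_{a,s}Y_{b,n-s}\,\Delta_n=0 .
\]
This relation has $e=n$ and codegree $n-2$.
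\end{remark}

\section{A sum of squares for the codegree}\label{sec:squares}

The coinvariant ring is isomorphic to the orthogonal complement of
$I_{n,k}$ for any invariant inner product. We replace the usual Fischer
product by the Drury--Arveson product \cite{Drury,Arveson} on each label.
The Laplacian of the power sums then splits into positive operators
attached to pairs of labels. We compare these with a Casimir operator, in
the spirit of Kostant's method \cite{Kostant}.

\subsection{The codegree identity}

Give $A=\Sym V=\C[z_1,\ldots,z_k]$ the Hermitian product for which the
monomials are orthogonal and $\|z^\alpha\|^2=\alpha!/|\alpha|!$. In each
degree this is a multiple of the Fischer product, so it is invariant under
the unitary group $U(k)$. Give $P_{n,k}=A^{\otimes n}$ the tensor product
norm. The orthogonal complement $I_{n,k}^\perp$ is then isomorphic to
$R_{n,k}$ as a graded $U(k)$-module.

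Let $S_{i,a}$ be multiplication by $x_i^{(a)}$. On polynomials of degree
$u>0$ in the label $i$, its adjoint is
\begin{equation}\label{eq:adjoint}
 S_{i,a}^*=\frac1u\,\partial_{x_i^{(a)}},
\end{equation}
and the adjoint vanishes when $u=0$. For distinct labels $i,j$, define
\[
 T_{ij}=\sum_{a=1}^kS_{i,a}S_{j,a}^*,\qquad
 K_{ij}=1+\sum_{t\ge1}\bigl(T_{ij}^t+T_{ji}^t\bigr).
\]
The operator $T_{ij}$ moves one unit of degree from label $j$ to label $i$.
It is therefore nilpotent in each total degree, and $T_{ij}^*=T_{ji}$.

\begin{proposition}[Codegree as a sum over pairs]\label{prop:identity}
If $F\in I_{n,k}^\perp$ is homogeneous of degree $D$, then
\[
 \sum_{i<j}\langle K_{ij}F,F\rangle=(N-D)\,\|F\|^2.
\]
\end{proposition}

\begin{proof}
For a word $w=(w_1,\ldots,w_t)\in[k]^t$ with $t\ge1$, put
$S_{i,w}=S_{i,w_1}\cdots S_{i,w_t}$. The operator $\sum_iS_{i,w}$ is
multiplication by a polarized power sum. Its image lies in $I_{n,k}$, so its
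adjoint kills $F$. Summing the squared norms gives
\begin{equation}\label{eq:laplacian}
 0=\sum_{t\ge1}\sum_{i,j}\sum_{w\in[k]^t}
       \langle S_{i,w}S_{j,w}^*F,F\rangle .
\end{equation}

By \eqref{eq:adjoint} and Euler's identity, $\sum_aS_{i,a}S_{i,a}^*$ is the
projection onto positive degree in the label $i$. Iterating, we find that
$\sum_{w\in[k]^t}S_{i,w}S_{i,w}^*$ is the projection onto degree at least
$t$ in that label. The terms of \eqref{eq:laplacian} with $i=j$ thus add up
to $D\|F\|^2$.

For $i\ne j$, the operators $S_{i,a}$ and $S_{j,b}^*$ all commute. Hence
$\sum_{w\in[k]^t}S_{i,w}S_{j,w}^*=T_{ij}^t$, and these terms add up to
$\sum_{i<j}\langle(K_{ij}-1)F,F\rangle$. There are $N$ pairs, which proves
the identity.
\end{proof}

\subsection{The gap for one pair}

The Cauchy decomposition for two labels is
\begin{equation}\label{eq:pair}
 A\otimes A=\bigoplus_{s\ge2c\ge0}M_{s,c},\qquad
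 M_{s,c}=\Schur_{(s-c,c)}V\otimes\Schur_{(s-c,c)}\C^2.
\end{equation}
The summands are the isotypes of $U(k)$ and so are orthogonal. Both
$T_{12}$ and $K_{12}$ commute with $U(k)$ and preserve them.

\begin{lemma}[A spectral gap for two labels]\label{lem:gap}
On $M_{s,c}$ one has
\[
 K_{12}\ge\frac{c}{s+1-c}.
\]
\end{lemma}

\begin{proof}
Write $T=T_{12}$ and $K=K_{12}$. The operators
\[
 E=\sum_ax_1^{(a)}\partial_{x_2^{(a)}},\qquad
 E'=\sum_ax_2^{(a)}\partial_{x_1^{(a)}}
\]
generate the action of $\mathfrak{sl}_2$ on the second factor of $M_{s,c}$.
That factor is irreducible, and its weight vectors have the bidegrees
$(u,v)$ with $u+v=s$ and $u,v\ge c$. On bidegree $(u,v)$, the product $E'E$
is the scalar $(u+1-c)(v-c)$.

The operator $T$ vanishes when $v=0$. For $v>0$, equation
\eqref{eq:adjoint} gives
\[
 T^*T=\frac{E'E}{(u+1)v}
     =\Bigl(1-\frac c{u+1}\Bigr)\Bigl(1-\frac cv\Bigr)
     \le\Bigl(1-\frac{2c}{s+1}\Bigr)^2 .
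\]
The last step uses the arithmetic--geometric mean inequality and
$\frac1{u+1}+\frac1v\ge\frac4{s+1}$. Thus $\|T\|\le\rho:=1-2c/(s+1)$.

Summing the geometric series gives
\[
 K=(1-T)^{-1}+(1-T^*)^{-1}-1=(1-T^*)^{-1}(1-T^*T)(1-T)^{-1}.
\]
For $f\in M_{s,c}$, put $\xi=(1-T)^{-1}f$. Then
$\|f\|\le\|\xi\|+\|T\xi\|$ and $\|T\xi\|\le\rho\|\xi\|$, so
\[
 \langle Kf,f\rangle=\|\xi\|^2-\|T\xi\|^2
 \ge\frac{1-\rho}{1+\rho}\bigl(\|\xi\|+\|T\xi\|\bigr)^2
 \ge\frac{1-\rho}{1+\rho}\,\|f\|^2 .
\]
The constant on the right is $c/(s+1-c)$.
\end{proof}

\subsection{Comparison with the Casimir operator}

For $\lambda\vdash D$, let $\cont(\lambda)$ be the sum of the contents of
its boxes, and put
\[
 \omega(\lambda)=\binom D2-\cont(\lambda)
               =\sum_{r<r'}(\lambda_r+1)\lambda_{r'}.
\]
Moving a box to a higher row increases its content. Hence $\omega$
decreases as $\lambda$ rises in dominance order. Let $\Omega_{ij}$ act on
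the labels $i,j$ by the scalar $\omega(s-c,c)=c(s+1-c)$ on $M_{s,c}$.

\begin{lemma}[The Casimir as a sum over pairs]\label{lem:casimir}
On the row-$\lambda$ isotype of $P_{n,k}$, the operator
$\sum_{i<j}\Omega_{ij}$ is the scalar $\omega(\lambda)$.
\end{lemma}

\begin{proof}
Fix the degree $u_i$ in each label. Embed $\bigotimes_i\Sym^{u_i}V$ in
$V^{\otimes D}$ as the tensors that are symmetric within $n$ blocks of
positions. By Schur--Weyl duality, the sum of $1-\tau$ over all
transpositions $\tau\in S_D$ acts on the row-$\lambda$ isotype by
$\omega(\lambda)$. Transpositions within one block contribute zero. The
same statement for two blocks shows that the transpositions between the
blocks $i$ and $j$ contribute $\Omega_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
Take $k\ge\ell(\lambda)$, and choose $F\ne0$ in the row-$\lambda$ isotype of
$I_{n,k}^\perp$. For a linear form $\ell\in V$, let $\ell_i$ be its copy in
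the label $i$. The elementary symmetric functions of
$\ell_1,\ldots,\ell_n$ lie in $I_{n,k}$, and hence so does $\ell_i^n$.
These powers span $\Sym^nV$. Every monomial of degree at least $n$ in a
single label therefore lies in $I_{n,k}$, and $F$ contains no such
monomial.

For each pair $i<j$, it follows that $F$ has components only in the
summands $M_{s,c}$ of \eqref{eq:pair} with $s\le2n-2$. If $c\ge1$, then
$s+1-c\le2n-2$, and Lemma~\ref{lem:gap} gives
\[
 K_{ij}\ge\frac{\Omega_{ij}}{(s+1-c)^2}\ge\frac{\Omega_{ij}}{4(n-1)^2}
\]
on that summand. The outer inequality also holds for $c=0$, where
$\Omega_{ij}=0$. Sum over the pairs and apply
Proposition~\ref{prop:identity} and Lemma~\ref{lem:casimir}. The result is
$N-|\lambda|\ge\omega(\lambda)/(4(n-1)^2)$.
\end{proof}

\section{Stable characters in high degree}\label{sec:characters}

In small codegree, the row inequality leaves only the partitions that
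Theorem~\ref{thm:basis} treats.

\begin{lemma}[Long first rows]\label{lem:long-row}
Let $n\ge9d+2$ and $\lambda\vdash N-d$. If $c_{\lambda,\mu}^{(n)}\ne0$, then
$\lambda_1\ge N-n+2$.
\end{lemma}

\begin{proof}
If $d=0$, Theorem~\ref{thm:inequality} gives $\omega(\lambda)=0$, so
$\lambda=(N)$. Let $d\ge1$, and suppose that
$\lambda_1\le N-n+1=\binom{n-1}2$. Put $m=n-1-d$. Since $n\ge11$, the pair
$\bigl(\binom{n-1}2,m\bigr)$ is a partition of $N-d$, and it dominates
$\lambda$. Therefore
\[
 \omega(\lambda)\ge m\left(\binom{n-1}2+1\right)
   >(8d+1)\,\frac{(n-1)(n-2)}2\ge4d(n-1)^2 .
\]
The last inequality is equivalent to $n-2\ge8d$. This contradicts
Theorem~\ref{thm:inequality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:long-row}, every row partition in $\Harm_{n,k}[D]$
satisfies $\lambda_1\ge N-n+2$. For these partitions,
Theorem~\ref{thm:basis} proves both generation and \eqref{eq:tableaux}. Any
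other $\lambda\vdash D$ has $|\bar\lambda|\ge n-1-d>d$. The right side of
\eqref{eq:tableaux} then vanishes by Lemma~\ref{lem:tail}, and so does the
left side.

The graded character of the ordinary coinvariant ring gives the two
identities
\[
 \sum_{\lambda\vdash D}f^\lambda(q)\,s_\lambda(t_1,\ldots,t_k)
   =\sum_{|\mathbf b|=D}\qbinom{D}{b_1,\ldots,b_k}\,\mathbf t^{\mathbf b},
\]
\[
 \sum_{\mu\vdash n}f^{\mu'}(q)\,\chi^\mu(\sigma)
   =\sgn(\sigma)\prod_{j=1}^n(1-q^j)^{1-X_j(\sigma)}.
\]
Multiply them and extract the coefficient of $q^d\mathbf t^{\mathbf b}$ to
obtain \eqref{eq:trace}.
\end{proof}

\begin{corollary}[Dimensions in the stable range]\label{cor:dimensions}
Let $n\ge9d+2$. If $|\mathbf b|=N-d$ and every $b_a\ge d$, then
\[
 \dim(R_{n,k})_{\mathbf b}
   =[q^d]\,(1-q)^{-n}\prod_{j\ge1}(1-q^j)^{2-k},\qquad
 \dim(R_{n,k})_{\mathbf b}^{\sgn}
   =[q^d]\prod_{j\ge1}(1-q^j)^{1-k}.
\]
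In particular, the alternants in such a multidegree are counted by the
$(k-1)$-tuples of partitions of total size $d$.
\end{corollary}

\begin{proof}
Modulo $q^{d+1}$, the Gaussian multinomial coefficient equals
$\prod_{j\ge1}(1-q^j)^{1-k}$. Evaluate \eqref{eq:trace} at the identity for
the first formula. For the second, take $\mu=(1^n)$ in \eqref{eq:tableaux},
so that $f^{\mu'}=1$.
\end{proof}

\begin{example}
For $d=2$ and $n\ge20$, the component of degree $D=N-2$ has character
\[
 (s_{(D-1,1)}+s_{(D-2,2)})\otimes S^{(1^n)}
 +(s_{(D)}+s_{(D-1,1)})\otimes S^{(2,1^{n-2})}
 +s_{(D)}\otimes S^{(2,2,1^{n-4})}.
\]
\end{example}

\begin{remark}[Superspace]
Lentfer proved that the coefficients $c_{\lambda,\mu}^{(n)}$ also give the
coinvariant character in any numbers of bosonic and fermionic alphabets,
once $s_\lambda$ is replaced by the supersymmetric Schur function
\cite[Theorem~1.2 and Corollary~1.3]{Lentfer}. Formula
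\eqref{eq:tableaux} therefore computes all of these rings in total degree
$N-d$ for $n\ge9d+2$.
\end{remark}

\section{Alternants and invariant jet differentials}\label{sec:jets}

Let $\gamma(t)=\sum_{s\ge1}\gamma_st^s$ be a formal curve in $\C^k$, with
components $\gamma^{(a)}$. Following Demailly \cite{Demailly}, let
$\Jet_w$ be the space of polynomials $Q$ in the coefficients
$\gamma_s^{(a)}$ such that
\[
 Q(\gamma\circ\phi)=\phi'(0)^w\,Q(\gamma)
\]
for every formal reparametrization $\phi$ that fixes the origin. Write
$\Jet_w[D]$ for its part of polynomial degree $D$.

If $f\in P_{n,k}$ is alternating, then $f(\gamma(t_1),\ldots,\gamma(t_n))$
is alternating in the $t_i$. Its term of degree $N$ in these variables is
$W_f(\gamma)\,\Delta_n(t)$ for some polynomial $W_f$, and there are no
terms of lower degree. Thus $W_f\in\Jet_N$. When $f$ is a determinant of
functions evaluated at the $n$ labels, $W_f$ is a multiple of their
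Wronskian along $\gamma$, as in \cite{Brotbek}. For $k=2$, its restriction
to graphs is, up to sign, the map $\varphi$ of \cite{LeeLi}.

The alternating part of $I_{n,k}$ is spanned by the products $pf$ with $p$
a homogeneous invariant of positive degree and $f$ alternating. Such a
product has no term of degree $N$ in the $t_i$. Hence $W$ is defined on
$R_{n,k}^{\sgn}$.

\begin{theorem}[The Wronskian isomorphism]\label{thm:jets}
For $n\ge9d+2$, the map
\[
 W:R_{n,k}^{\sgn}[N-d]\longrightarrow\Jet_N[N-d]
\]
is an isomorphism of $\GL_k$-modules.
\end{theorem}

\begin{proof}
Equivariance follows from the definition. For injectivity, take the graph
$\gamma^{(1)}=t$, $\gamma^{(a)}=\sum_sc_{a,s}t^s$. Under the Fischer
pairing, $\exp(\sum c_{a,s}Y_{a,s})$ is adjoint to the substitution
$y_i^{(a)}\mapsto y_i^{(a)}+\gamma^{(a)}(x_i)$. Consequently
\[
 \Bigl\langle f,\exp\Bigl(\sum_{a,s}c_{a,s}Y_{a,s}\Bigr)\Delta_n\Bigr\rangle
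   =W_f(\gamma)\,\langle\Delta_n,\Delta_n\rangle .
\]
The monomials in the $Y_{a,s}$, applied to $\Delta_n$, span the alternating
part of $\Pol_{n,k}$ \cite[Theorem~5.2]{Ercan}. By
Theorem~\ref{thm:main}, they span the alternating harmonics of degree
$N-d$. An alternant $f$ of that degree with $W_f=0$ is therefore orthogonal
to all harmonics, and so lies in $I_{n,k}$.

For surjectivity, we bound the multiplicities in the target. Suppose that
$Q\in\Jet_N[N-d]$ is also invariant under the substitutions
$\gamma^{(a)}\mapsto\gamma^{(a)}+c_a\gamma^{(1)}$ for $a\ge2$. These
substitutions and reparametrization bring a general curve to the form
\[
 \gamma^{(1)}=t,\qquad\gamma^{(a)}=O(t^2)\quad(a\ge2).
\]
Thus $Q$ is determined by its restriction to such curves. Every monomial of
$Q$ has $N-d$ factors $\gamma_s^{(a)}$, whose indices $s$ add up to $N$.
The restriction is therefore a polynomial of degree $d$ in the
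$\gamma_s^{(a)}$ with $a,s\ge2$, where $\gamma_s^{(a)}$ is given degree
$s-1$.

Each copy of $\Schur_\lambda V$ in $\Jet_N[N-d]$ contributes a copy of
$\Schur_{\bar\lambda}\C^{k-1}$ to these invariants. By the Cauchy identity,
the multiplicity of $\Schur_\lambda V$ is at most
$[q^d]\,s_{\bar\lambda}(q,q^2,\ldots)$. This number vanishes unless
$|\bar\lambda|\le d$. In that case $\lambda_1\ge N-n+2$, and
\eqref{eq:tail-formula} shows that it equals $c_{\lambda,(1^n)}^{(n)}$. The
injection $W$ is therefore onto.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arveson}
W.~Arveson, \emph{Subalgebras of $C^*$-algebras III: multivariable operator
theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{Bergeron}
F.~Bergeron, \emph{$(\GL_k\times S_n)$-modules of multivariate diagonal
harmonics}, arXiv:2003.07402.

\bibitem{BergeronChen}
N.~Bergeron and Z.~Chen, \emph{Basis of diagonally alternating harmonic
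polynomials for low degree}, arXiv:0905.0377.

\bibitem{Brotbek}
D.~Brotbek, \emph{On the hyperbolicity of general hypersurfaces},
arXiv:1604.00311.

\bibitem{CEF}
T.~Church, J.~S.~Ellenberg and B.~Farb, \emph{FI-modules and stability for
representations of symmetric groups}, Duke Math. J. \textbf{164} (2015),
1833--1910.

\bibitem{Demailly}
J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic
projective varieties and jet differentials}, Proc. Sympos. Pure Math.
\textbf{62}, Part~2 (1997), 285--360.

\bibitem{Drury}
S.~W.~Drury, \emph{A generalization of von Neumann's inequality to the
complex ball}, Proc. Amer. Math. Soc. \textbf{68} (1978), 300--304.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an
application to group representations}, Trans. Amer. Math. Soc.
\textbf{260} (1980), 35--64.

\bibitem{Ercan}
E.~Ercan, \emph{Multivariate diagonal harmonics: character polynomials and
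proofs of two conjectures of Bergeron}, arXiv:2611.00629.

\bibitem{Ercan2}
E.~Ercan, \emph{Counterexamples to Haiman's conjectures in every dimension
greater than two}, arXiv:2611.41207.

\bibitem{Haiman}
M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert
scheme of points in the plane}, Invent. Math. \textbf{149} (2002),
371--407.

\bibitem{Kostant}
B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil
theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{LeeLi}
K.~Lee and L.~Li, \emph{$q,t$-Catalan numbers and generators for the
radical ideal defining the diagonal locus of $(\C^2)^n$}, arXiv:0909.1612.

\bibitem{Lentfer}
J.~Lentfer, \emph{Diagonal supersymmetry for coinvariant rings}, Selecta
Math.

\bibitem{RW}
B.~Rhoades and A.~T.~Wilson, \emph{The Hilbert series of the superspace
coinvariant ring}, Forum Math. Pi \textbf{12} (2024).

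\bibitem{Stanley}
R.~P.~Stanley, \emph{Enumerative combinatorics, Volume~2}, Cambridge
University Press, 1999.

\end{thebibliography}

\end{document}
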